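\documentclass{amsart}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Entropy inequalities in normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit necessary and sufficient condition is given for a birth-death chain to satisfy the modified logarithmic Sobolev inequality, which governs exponential decay of entropy. No regularity is required of the rates, and the best constant is determined up to an absolute factor. The condition is a pointwise bound on the normal form parameter of a Hardy operator, built from a nonlinear version of the resistance of the chain.

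The same condition is shown to characterize the complete, or matrix-valued, inequality. The scalar and complete constants of every birth-death chain are therefore comparable, and a corresponding result follows for diffusions on the line.

For general Markov chains, reversible or not, the scalar constant is characterized in terms of a capacity.
\end{abstract}

\maketitle

\section{Introduction: Entropy Inequalities}

The relative entropy of a Markov chain with respect to its stationary distribution decreases in time. Its exponential rate of decay is governed by the \emph{modified logarithmic Sobolev inequality},
\[
\Ent f\le C\,\mathcal E(f,\log f),
\]
where $\mathcal E$ is the Dirichlet form of the chain. We will call this the \emph{entropy inequality}. It follows from the logarithmic Sobolev inequality and it implies the Poincar\'e inequality. See \cite{BT} for an account of all three.

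For birth-death chains, the Poincar\'e and logarithmic Sobolev inequalities reduce to weighted Hardy inequalities, and explicit criteria for both have been available since \cite{Miclo}. The entropy inequality differs from each of them, and the reduction breaks down because $\mathcal E(f,\log f)$ is not comparable to a quadratic form in $\sqrt f$. Chen's monograph \cite{Chen} collects explicit criteria for the main types of ergodicity of birth-death chains, but exponential convergence in entropy is left without one. To our knowledge the problem of finding such a criterion has remained open.

Our main purpose is to solve this problem. In one step, Lemma \ref{hardy}, we follow the approach to Hardy inequalities introduced by Sinnamon in \cite{S}, in which both weights are absorbed into one non-increasing function, the \emph{normal form parameter}, and the inequality is decided by comparing that function with a fixed model. For the Poincar\'e inequality the parameter is the rearrangement of the resistance $R$ of the chain, which satisfies $R_n-R_{n-1}=r_n$ with $r_n$ the resistance of an edge. We show that for the entropy inequality the right parameter is the rearrangement of the solution of
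\[
Z_n\log(Z_n/Z_{n-1})=r_n.
\]

A second purpose is to treat the \emph{complete} entropy inequality of \cite{GJL}, in which $f$ takes values in positive matrices of arbitrary size. This is the form of the inequality that is stable under tensor products with quantum systems. Our proof applies to matrices without change, and shows that the complete constant of a birth-death chain is at most $320$ times the scalar one.

The criterion is stated in Section \ref{S2}, where it is compared with earlier work and evaluated in examples. Section \ref{S3} establishes two Hardy inequalities and the necessity of the criterion. Sufficiency is proved in Section \ref{S4}. Section \ref{S5} leaves the one-dimensional setting and characterizes the scalar inequality for arbitrary chains.

\subsection{Notation and basic tools}

For a non-increasing $b:(0,\infty)\to[0,\infty]$, the \emph{normal form Hardy operator} of \cite{S} is
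\[
H_bh(x)=\int_0^{b(x)}h(t)\,dt,\quad h\ge0.
\]
Throughout, $\varphi(x)=x\log(e/x)$ for $0<x\le1$ and $\varphi(0)=0$. This function is increasing, $\varphi'(x)=\log(1/x)$, and $x\le\varphi(x)\le1$. We write $u_n\approx v_n$ if $u_n/v_n$ lies between two positive constants for all large $n$.

Hermitian matrices are given their usual order, and $u_+$ is the positive part of $u$. Thus $u\le u_+$. Since $\tr u_+=\max\{\tr(Pu):0\le P\le I\}$, the map $u\mapsto\tr u_+$ is monotone, subadditive and positively homogeneous. For positive definite $u$ and $v$ set
\[
\beta(u,v)=\tr(u\log u-u\log v-u+v).
\]
Frenkel's formula \cite{Frenkel} (see also \cite{HT}) states, after a change of variable, that $\beta=\beta_++\beta_-$, where
\begin{equation}\label{frenkel}
\beta_+(u,v)=\int_0^\infty\tr(u-e^sv)_+\,ds,\qquad
\beta_-(u,v)=\int_0^\infty\tr(e^{-s}v-u)_+\,ds.
\end{equation}
In particular, $\beta\ge0$. For positive numbers the formula is checked by evaluating the integrals.

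Let $\pi$ be a probability measure on a countable set $X$, and write $\pi(f)$ for the mean of $f$. Let $\F_d$ be the set of functions $f$ from $X$ to the $d\times d$ Hermitian matrices such that $\varepsilon I\le f\le\varepsilon^{-1}I$ for some $\varepsilon>0$. For $f\in\F_d$,
\[
\Ent f=\tr\big(\pi(f\log f)-\pi(f)\log\pi(f)\big).
\]
For each positive definite $\sigma$ we have $\pi(\beta(f,\sigma))=\Ent f+\beta(\pi(f),\sigma)$, so
\begin{equation}\label{centre}
\Ent f\le\pi(\beta(f,\sigma)),
\end{equation}
with equality when $\sigma=\pi(f)$.

For $f\in\F_1$ and bounded real $g$, the variational formula for entropy gives $\pi(fg)\le\Ent f+\pi(f)\log\pi(e^g)$. Take $g=\log(e/\pi(E))\chi_E$ with $E=\{f\ge z\}$, and note that $\log(1+e)<7/5$, to get
\begin{equation}\label{level}
z\,\varphi(\pi\{f\ge z\})\le\Ent f+\tfrac75\pi(f),\quad z>0.
\end{equation}

\section{Two Resistances for a Birth-Death Chain}\label{S2}

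\subsection{Birth-Death Chains}

Let $X$ be an interval of $\mathbb Z$, finite or infinite, that contains $0$ and at least one other point. A birth-death chain on $X$ jumps from $n$ to $n+1$ at rate $p_n$ and from $n$ to $n-1$ at rate $q_n$. The rates of jumps within $X$ are positive, and we suppose that there is a probability measure $\pi$ with $\pi_{n-1}p_{n-1}=\pi_nq_n$. The reciprocal of this common value is the \emph{resistance} of the edge $\{n-1,n\}$.

For $n\ne0$, let $\hat n$ be the neighbour of $n$ in the direction of $0$ and let $r_n$ be the resistance of $\{\hat n,n\}$. For $n>0$ set
\[
B(n)=\{1,\dots,n\}\quad\mbox{and}\quad T_n=\pi\{m\in X:m\ge n\},
\]
and for $n<0$ set $B(n)=\{n,\dots,-1\}$ and $T_n=\pi\{m\in X:m\le n\}$. Let $B(0)=\emptyset$ and $T_0=1$.

\begin{definition} The \emph{entropy dissipation} of $f\in\F_d$ is
\[
\D(f)=\sum_{n\ne0}\frac{\tr\big((f_n-f_{\hat n})(\log f_n-\log f_{\hat n})\big)}{r_n}
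=\sum_{n\ne0}\frac{\beta(f_n,f_{\hat n})+\beta(f_{\hat n},f_n)}{r_n}.
\]
The least $C\in[0,\infty]$ for which the \emph{entropy inequality}
\begin{equation}\label{EI}
\Ent f\le C\,\D(f),\quad f\in\F_d,
\end{equation}
holds is denoted $C_d$. We call $C_1$ the \emph{scalar constant} and $C_\infty=\sup_dC_d$ the \emph{complete constant}.
\end{definition}

When $d=1$, $\D(f)=\mathcal E(f,\log f)$. Truncation and Fatou's lemma extend the scalar inequality to all positive integrable $f$.

\subsection{The Entropic Resistance}

If $z,r>0$, the equation $w\log(w/z)=r$ has exactly one solution $w>z$, so the following recursion is well defined.

\begin{definition} The \emph{resistance} from $0$ to $n$ is $R_n=\sum_{k\in B(n)}r_k$. Let $A_0=\sup_{n}R_nT_n$. If $A_0<\infty$, the \emph{entropic resistance} $Z$ is given by
\begin{equation}\label{Z}
Z_0=A_0,\qquad Z_n\log(Z_n/Z_{\hat n})=r_n\quad\mbox{for }n\ne0,
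\end{equation}
and we set
\[
A=\sup_{n\in X}Z_nT_n\log(e/T_n).
\]
If $A_0=\infty$ we set $A=\infty$.
\end{definition}

The term $n=0$ shows that $A_0\le A$. Since $1-1/x\le\log x$,
\begin{equation}\label{ZR}
0<Z_n-Z_{\hat n}\le r_n\quad\mbox{and}\quad Z_n\le A_0+R_n.
\end{equation}

\subsection{The Criterion}

The Poincar\'e constant is comparable to $A_0$ and the logarithmic Sobolev constant is comparable to $\sup_nR_n\varphi(T_n)$, provided $0$ is a median. These results are due to Miclo 1999, following Muckenhoupt 1972 and Bobkov and G\"otze 1999 in the continuous case. See \cite{Miclo,Muck,BG}.

For the entropy inequality, the Poisson measure was treated by Wu 2000 and by Dai Pra, Paganoni and Posta 2002. Sufficient conditions based on monotonicity or curvature of the rates were given by Caputo and Posta 2007, Caputo, Dai Pra and Posta 2009, and Caputo, M\"unch and Salez 2025. See \cite{Wu,DPP,CP,CDP,CMS}. The closest work we know is Polaczyk 2023, which gives necessary conditions and closely related sufficient conditions for birth-death chains on $\mathbb N$. See \cite{Pol}. For finite reversible chains, Gao, Junge, LaRacuente and Li 2025 bounded the complete constant by a multiple of the Poincar\'e constant times $\log(2/\min\pi)$. See \cite{GJLL} and the earlier \cite{GR}.

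The next theorem covers every birth-death chain, because a translation of $X$ will place a median at $0$.

\begin{theorem}\label{main} Suppose $0$ is a median of $\pi$, that is, $T_n\le1/2$ for all $n\ne0$. Then
\[
\tfrac1{32}A\le C_1\le C_\infty\le10A.
\]
In particular, $C_\infty\le320\,C_1$.
\end{theorem}

The two outer inequalities are proved in Theorems \ref{lower} and \ref{upper}. If only the finiteness of the constants is at issue, neither the median nor $A_0$ has to be found.

\begin{corollary}\label{N} Let $X=\{0,1,2,\dots\}$, with no assumption on the median. Define $z_0=1$ and $z_n\log(z_n/z_{n-1})=1/(\pi_nq_n)$ for $n\ge1$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $C_1<\infty$;
\item $C_\infty<\infty$;
\item\label{Niii} $\sup_nz_nT_n\log(e/T_n)<\infty$.
\end{enumerate}
\end{corollary}
\begin{proof} For fixed $r$, the solution $w$ of $w\log(w/z)=r$ increases with $z$, and so $w/z=e^{r/w}$ decreases with $z$. Therefore, if $(z_n)$ and $(z_n')$ satisfy the recursion for $n>m$ and $z_m\le z_m'$, then $1\le z_n'/z_n\le z_m'/z_m$ for $n\ge m$. Thus any two solutions are comparable.

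Move the origin to a median $m$. For $n>m$ this leaves $T_n$ and $r_n$ unchanged and subtracts a constant from $R_n$. Only finitely many other states remain. So Theorem \ref{main} shows that each of (i) and (ii) holds if and only if \ref{Niii} holds and $\sup_nR_nT_n<\infty$.

The last condition follows from \ref{Niii}. Indeed, if $M$ is the supremum in \ref{Niii}, then $M\ge1$, $z_n\le M/T_n$, and
\[
R_nT_n=T_n\sum_{k=1}^nz_k\log\frac{z_k}{z_{k-1}}\le T_nz_n\log z_n\le T_nz_n\log\frac M{T_n}\le M(1+\log M).\qedhere
\]
\end{proof}

\subsection{Finding the Entropic Resistance}

Under mild assumptions on the rates the recursion can be solved up to constants.

\begin{theorem}\label{regular} Let $X=\{0,1,2,\dots\}$ and set $\rho_n=q_{n-1}/p_{n-1}$ for $n\ge2$.
\begin{enumerate}[label=(\roman*)]
\item\label{ri} If $(\rho_n)$ is bounded above, then $C_1<\infty$ if and only if $\sup_nR_n\varphi(T_n)<\infty$, that is, if and only if the logarithmic Sobolev inequality holds.
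\item\label{rii} If $\log\rho_n\approx\gamma_n$ for a positive non-decreasing sequence $(\gamma_n)$, then $C_1<\infty$ if and only if $\varphi(T_n)=O(\pi_nq_n\log\rho_n)$.
\end{enumerate}
\end{theorem}
\begin{proof} Let $\ell_n=\log(z_n/z_{n-1})$, so that $z_n=r_n/\ell_n$. Since $\rho_n=r_n/r_{n-1}$, we have $\ell_ne^{\ell_n}=\rho_n\ell_{n-1}$, or
\begin{equation}\label{ell}
\ell_n-\log\rho_n=\log(\ell_{n-1}/\ell_n).
\end{equation}
It follows that $\ell_n$ lies between $\ell_{n-1}$ and $\log\rho_n$.

In case \ref{ri}, this shows that $(\ell_n)$ is bounded. Hence $z_n-z_{n-1}=r_n(1-e^{-\ell_n})/\ell_n\approx r_n$ and $z_n\approx R_n$.

In case \ref{rii}, it shows that $\ell_n=O(\gamma_n)$ and that $\ell_n\ge\delta$ for some $\delta>0$. Then (\ref{ell}) gives $\log\rho_n\le\ell_n+\ell_n/\delta$, so $\ell_n\approx\log\rho_n$ and $z_n\approx r_n/\log\rho_n$.

In both cases Corollary \ref{N} completes the proof.
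\end{proof}

Part \ref{ri} may be compared with the theorem of Salez, Tikhomirov and Youssef \cite{STY}, which relates the two inequalities when the transition probabilities are bounded below.

\begin{example} Let $p_n=1$ and $q_n\approx n^\alpha$ for some $\alpha>0$. We do not assume that $(q_n)$ is monotone. Then $T_n\approx\pi_n$, $\log(1/T_n)\approx n\log n$, $R_n\approx r_n$ and $\log\rho_n\approx\log n$. So the Poincar\'e inequality holds for all $\alpha>0$, the scalar and complete entropy inequalities hold exactly when $\alpha\ge1$, and the logarithmic Sobolev inequality holds exactly when $\alpha>1$. The Poisson measure has $\alpha=1$.
\end{example}

The second example indicates why a recursion appears in the general criterion: the best constant can involve logarithms iterated any number of times. A three-state example of a similar kind was used by M\"unch in \cite{Munch}.

\begin{example} Fix $N\ge2$ and let $X=\{0,\dots,N\}$. For small $\varepsilon>0$, take $\pi_n=\varepsilon$ and $r_n=1/\varepsilon$ for $1\le n\le N$. Then $A_0=\max_nn(N-n+1)$ does not depend on $\varepsilon$. With $\ell_n=\log(Z_n/Z_{n-1})$, we have $\ell_1e^{\ell_1}=1/(\varepsilon A_0)$ and $\ell_ne^{\ell_n}=\ell_{n-1}$ for $n\ge2$. So $\ell_n\sim\log^{(n)}(1/\varepsilon)$ as $\varepsilon\to0$, where $\log^{(n)}$ is the $n$-fold iterate of the logarithm. Since $Z_n=1/(\varepsilon\ell_n)$,
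\[
A\sim\frac{\log(1/\varepsilon)}{\log^{(N)}(1/\varepsilon)}.
\]
By Theorem \ref{main}, this is the order of both $C_1$ and $C_\infty$.
\end{example}

\section{Properties of the Normal Form Parameters}\label{S3}

In this section and the next, $0$ is a median of $\pi$.

\subsection{Two Hardy Inequalities}

The sets $B(n)$, $n>0$, are totally ordered, so sums over them define a Hardy operator in the sense of \cite{S}. The intervals $I_n=[T_n-\pi_n,T_n)\cap(0,\infty)$, $n>0$, partition $(0,T_1)$. Suppose $A<\infty$. As in \cite[Theorem 2.9]{S}, we define normal form parameters by
\[
a(x)=R_n\quad\mbox{and}\quad b(x)=Z_n\quad\mbox{for }x\in I_n,
\]
and $a(x)=b(x)=0$ for $x\ge T_1$. They are the non-increasing rearrangements of $R$ and $Z$, restricted to $n>0$, with respect to $\pi$. The definitions of $A_0$ and $A$ give the pointwise comparisons
\begin{equation}\label{compare}
a(x)\le A_0/x\quad\mbox{and}\quad b(x)\le A/\varphi(x),\quad 0<x<1.
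\end{equation}
Each comparison yields a Hardy inequality. The first inequality is Muckenhoupt's, with the proof given in \cite[Theorem 3.8]{S}.

\begin{lemma}\label{hardy} Let $y_k\ge0$ for $k\in X\setminus\{0\}$.
\begin{enumerate}[label=(\roman*)]
\item\label{h2} If $A_0<\infty$, then $\displaystyle\sum_n\pi_n\Big(\sum_{k\in B(n)}y_k\Big)^2\le4A_0\sum_k\frac{y_k^2}{r_k}$.
\item\label{h1} If $A<\infty$, then $\displaystyle\sum_n\pi_n\log\frac e{T_n}\sum_{k\in B(n)}(Z_nZ_k)^{1/2}y_k\le5A\sum_ky_k$.
\end{enumerate}
\end{lemma}
\begin{proof} Both sides of each inequality split into sums over positive and negative indices. By reflection it is enough to consider positive indices.

For \ref{h2}, which involves only the parameter $a$, let $h=y_k/r_k$ on $(R_{k-1},R_k)$ for $k>0$, and $h=0$ elsewhere. The left side is $\|H_ah\|_2^2$. By (\ref{compare}) and the classical Hardy inequality it is at most
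\[
\int_0^\infty\Big(\int_0^{A_0/x}h\Big)^2dx=A_0\int_0^\infty\Big(\frac1t\int_0^th\Big)^2dt\le4A_0\|h\|_2^2=4A_0\sum_{k>0}\frac{y_k^2}{r_k}.
\]

For \ref{h1}, let $h=Z_k^{1/2}y_k/(Z_k-Z_{k-1})$ on $(Z_{k-1},Z_k)$ for $k>0$, and $h=0$ elsewhere. Let $w(x)=b(x)^{1/2}\log(e/x)$. Since $\log(e/T_n)\le\log(e/x)$ on $I_n$, the left side is at most
\[
\int_0^{T_1}(H_bh)w=\sum_{k>0}Z_k^{1/2}y_k\int_0^{T_k}w,
\]
where we have used Tonelli's theorem. For $x\le1/2$ we have $\log(e/x)\le\frac52\varphi'(x)$. So (\ref{compare}) gives
\[
\int_0^{T_k}w\le\tfrac52A^{1/2}\int_0^{T_k}\varphi^{-1/2}\varphi'=5A^{1/2}\varphi(T_k)^{1/2}\le5AZ_k^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Necessity of the Criterion}

Lower bounds for normal form operators come from testing on characteristic functions of intervals. Here $H_b\chi_{(0,t)}=\min(b,t)$, and the square of this function is the right test function for the entropy inequality.

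\begin{theorem}\label{lower} $A\le32\,C_1$.
\end{theorem}
\begin{proof} Suppose $C_1<\infty$. We fix $n>0$; the case $n<0$ follows by reflection.

Let $g_k=\min(R_k,R_n)$ for $k>0$ and $g_k=0$ for $k\le0$. The support of $g$ has measure at most $1/2$, so the Cauchy-Schwarz inequality gives $\Var g\ge\frac12\pi(g^2)\ge\frac12R_n^2T_n$. For $\varepsilon>0$ we have $\D(1+\varepsilon g)\le\varepsilon^2R_n$. Also, $\varepsilon^{-2}\Ent(1+\varepsilon g)\to\frac12\Var g$ as $\varepsilon\to0$. Hence $R_nT_n\le4C_1$, and we conclude that
\begin{equation}\label{A0}
Z_0\varphi(T_0)=A_0\le4C_1.
\end{equation}
In particular, $Z$ is defined.

Now let $f_k=\min(Z_k,Z_n)^2$ for $k>0$ and $f_k=Z_0^2$ for $k\le0$. By (\ref{Z}),
\[
\D(f)=\sum_{k=1}^n\frac{2(Z_k^2-Z_{k-1}^2)}{Z_k}\le4\sum_{k=1}^n(Z_k-Z_{k-1})\le4Z_n.
\]
Apply Lemma \ref{hardy}\ref{h2} with $y_k=Z_k-Z_{k-1}$ for $k\in B(n)$ and $y_k=0$ otherwise. Since $y_k\le r_k$, we get $\pi((\sqrt f-Z_0)^2)\le4A_0(Z_n-Z_0)$. Therefore
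\[
\pi(f)^{1/2}\le A_0^{1/2}\big(Z_0^{1/2}+2(Z_n-Z_0)^{1/2}\big)\le(5A_0Z_n)^{1/2}.
\]
Finally, (\ref{level}) with $z=Z_n^2$, and (\ref{A0}), give
\[
Z_n^2\varphi(T_n)\le C_1\D(f)+\tfrac75\pi(f)\le4C_1Z_n+7A_0Z_n\le32\,C_1Z_n.\qedhere
\]
\end{proof}

\section{From Entropy to Hardy Operators}\label{S4}

In this section the entropy of $f$ is dominated by the two Hardy operators of Lemma \ref{hardy}, one for each term of Frenkel's formula. The term $\beta_-$ behaves like the square of a distance and is controlled by the ordinary resistance. The term $\beta_+$ requires the entropic resistance. In both cases we chain the quantities $\tr(u-\gamma v)_+$, a device familiar from differential privacy. See \cite{HRF}.

\begin{lemma}\label{tri} If $u,v,w$ are positive definite and $g\ge0$, then
\begin{enumerate}[label=(\roman*)]
\item\label{t1} $\beta_-(u,w)^{1/2}\le\beta_-(u,v)^{1/2}+\beta_-(v,w)^{1/2}$;
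\item\label{t2} $\beta_-(u,v+g)\le\beta_-(u,v)+\tr g$.
\end{enumerate}
\end{lemma}
\begin{proof} For $0<\theta<1$ and $s>0$,
\[
e^{-s}w-u=(e^{-\theta s}v-u)+e^{-\theta s}(e^{-(1-\theta)s}w-v).
\]
Take traces of positive parts, use $e^{-\theta s}\le1$, and integrate in $s$ to get
\[
\beta_-(u,w)\le\theta^{-1}\beta_-(u,v)+(1-\theta)^{-1}\beta_-(v,w).
\]
The infimum over $\theta$ gives \ref{t1}. For \ref{t2}, integrate the inequality
\[
\tr(e^{-s}(v+g)-u)_+\le\tr(e^{-s}v-u)_++e^{-s}\tr g.\qedhere
\]
\end{proof}

The next lemma constructs a monotone function $G$ that accounts for any growth of $f$ faster than a power of $Z$.

\begin{lemma}\label{G} Suppose $A_0<\infty$ and $f\in\F_d$. There are matrices $G_n\ge0$, $n\in X$, with $G_0=0$, such that for each $n\ne0$,
\begin{enumerate}[label=(\roman*)]
\item\label{G1} $G_{\hat n}\le G_n$;
\item\label{G2} $\displaystyle\tr G_n\le2\sum_{k\in B(n)}(Z_nZ_k)^{1/2}\,\frac{\beta_+(f_k,f_{\hat k})}{r_k}$;
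\item\label{G3} $f_n\le T_n^{-1}f_0+G_n$; and
\item\label{G4} $\displaystyle\int_0^{\log(1/T_n)}\tr(f_n-e^yf_0)_+\,dy\le\log(1/T_n)\tr G_n$.
\end{enumerate}
\end{lemma}
\begin{proof} For $s>0$ and $k\ne0$ let $P_k(s)=\big(f_k-(Z_k/Z_{\hat k})^sf_{\hat k}\big)_+$. Set
\[
G_n(s)=\sum_{k\in B(n)}(Z_n/Z_k)^{1/2}P_k(s)\quad\mbox{and}\quad G_n=2\int_0^{1/2}G_n(s)\,ds.
\]
Since $P_k(s)\ge0$, $B(\hat n)\subseteq B(n)$ and $Z_{\hat n}\le Z_n$, we have \ref{G1}. A change of variable in (\ref{frenkel}), followed by (\ref{Z}), shows that
\[
\int_0^\infty\tr P_k(s)\,ds=\frac{\beta_+(f_k,f_{\hat k})}{\log(Z_k/Z_{\hat k})}=\frac{Z_k\,\beta_+(f_k,f_{\hat k})}{r_k}.
\]
This proves \ref{G2}.

Let $0<s\le1/2$. The following sum telescopes, and $Z_k\le Z_n$ for $k\in B(n)$, so
\[
f_n-(Z_n/Z_0)^sf_0=\sum_{k\in B(n)}(Z_n/Z_k)^s\big(f_k-(Z_k/Z_{\hat k})^sf_{\hat k}\big)\le G_n(s).
\]
By (\ref{ZR}), and because $T_n\le1/2$, we have $Z_n/Z_0\le1+1/T_n\le T_n^{-2}$. Therefore
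\begin{equation}\label{major}
f_n\le T_n^{-2s}f_0+G_n(s),\quad0<s\le1/2.
\end{equation}
Use $T_n^{-2s}\le T_n^{-1}$ and average over $s$ to get \ref{G3}. Inequality (\ref{major}) also gives $\tr(f_n-T_n^{-2s}f_0)_+\le\tr G_n(s)$. Integrating over $0<s\le1/2$ and substituting $y=2s\log(1/T_n)$ proves \ref{G4}.
\end{proof}

\begin{theorem}\label{upper} $C_\infty\le10A$.
\end{theorem}
\begin{proof} Suppose $A<\infty$ and fix $f\in\F_d$ with $\D(f)<\infty$. Let
\[
\D_\pm=\sum_{k\ne0}\beta_\pm(f_k,f_{\hat k})/r_k.
\]
By Frenkel's formula, $\D_++\D_-\le\D(f)$. Take $G$ from Lemma \ref{G}. Lemma \ref{G}\ref{G2} and Lemma \ref{hardy}\ref{h1} give
\begin{equation}\label{plus}
\sum_n\pi_n\log(e/T_n)\tr G_n\le10A\,\D_+.
\end{equation}
By Lemma \ref{tri}\ref{t1}, $\beta_-(f_n,f_0)^{1/2}\le\sum_{k\in B(n)}\beta_-(f_k,f_{\hat k})^{1/2}$. So Lemma \ref{hardy}\ref{h2} gives
\begin{equation}\label{minus}
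\sum_n\pi_n\beta_-(f_n,f_0)\le4A_0\D_-.
\end{equation}

By (\ref{plus}), the series $\pi(G)=\sum_n\pi_nG_n$ converges. We will apply (\ref{centre}) with
\[
\sigma=f_0+\pi(G).
\]
Let $n\ne0$. Since $G$ is non-negative and increases away from $0$, we have $T_nG_n\le\pi(G)$. Lemma \ref{G}\ref{G3} now shows that $f_n\le T_n^{-1}\sigma$. Thus $(f_n-e^y\sigma)_+=0$ for $y\ge\log(1/T_n)$. For smaller $y$ we use $\sigma\ge f_0$ and Lemma \ref{G}\ref{G4}. The result is
\[
\beta_+(f_n,\sigma)\le\log(1/T_n)\tr G_n.
\]
This holds for $n=0$ as well, both sides being zero. By Lemma \ref{tri}\ref{t2}, for all $n$,
\[
\beta_-(f_n,\sigma)\le\beta_-(f_n,f_0)+\tr\pi(G).
\]
Add the last two inequalities and take the mean. Then (\ref{centre}), (\ref{plus}) and (\ref{minus}) yield
\[
\Ent f\le\sum_n\pi_n\log(e/T_n)\tr G_n+\sum_n\pi_n\beta_-(f_n,f_0)\le10A\,\D_++4A_0\D_-.
\]
Since $A_0\le A$, this is at most $10A\,\D(f)$.
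\end{proof}

Theorems \ref{lower} and \ref{upper} together prove Theorem \ref{main}.

Because the constants are absolute, the result passes to diffusions. Let $\pi$ be a probability measure on $\mathbb R$ with median $0$ and a positive continuous density $w$. Let $T(x)$ be $\pi[x,\infty)$ for $x>0$ and $\pi(-\infty,x]$ for $x<0$. Set
\[
R(x)=\Big|\int_0^x\frac1w\Big|\quad\mbox{and}\quad A_*=\sup_{x\ne0}R(x)\varphi(T(x)).
\]
Bobkov and G\"otze \cite{BG} showed that the scalar logarithmic Sobolev constant of $\pi$ lies between absolute multiples of $A_*$. The same is true of the complete constant.

\begin{corollary} If $f$ is a $C^1$ map from $\mathbb R$ to the positive definite $d\times d$ matrices, and $f'$ has compact support, then
\[
\Ent f\le20A_*\int_{\mathbb R}\tr\big(f'(\log f)'\big)\,d\pi.
\]
\end{corollary}
\begin{proof} For $\delta>0$, consider the birth-death chain on $\mathbb Z$ with $T_n=T(n\delta)$ and $R_n=R(n\delta)$ for $n\ne0$. It has $A_0\le A_*$ and, by (\ref{ZR}), $A\le A_0+A_*\le2A_*$. Apply Theorem \ref{upper} to $n\mapsto f(n\delta)$ and let $\delta\to0$. The entropies converge to $\Ent f$ by bounded convergence. The dissipations converge to the integral, as Riemann sums, because $f$ and $\log f$ are $C^1$ and $\delta/r_n-w(n\delta)\to0$ uniformly for $n\delta$ in compact sets.
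\end{proof}

\section{Abstract Entropy Inequalities}\label{S5}

A general chain has no distinguished order, but the level sets of any one function are totally ordered. This is enough for a characterization of the scalar constant, with the reciprocal of a capacity in place of the entropic resistance. Capacitary criteria for Sobolev and logarithmic Sobolev inequalities are due to Maz'ya and to Barthe and Roberto. See \cite{Mazya,BR}.

Let $\pi$ be a probability measure on a countable set $X$ and let $c:X\times X\to[0,\infty)$. For $f\in\F_1$ set
\[
\D(f)=\sum_{x,y}c(x,y)\beta(f(x),f(y)),
\]
and define $C_1$ by (\ref{EI}). If $c(x,y)$ is $\pi(x)$ times the rate of jumps from $x$ to $y$ in a chain with stationary distribution $\pi$, then $\D$ is the entropy dissipation of that chain. Reversibility is not required.

Let $\tau$ be the least constant in the Poincar\'e inequality
\[
\Var g\le\frac\tau2\sum_{x,y}c(x,y)(g(x)-g(y))^2,\quad g\mbox{ bounded}.
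\]
Since $\beta(u,v)\le(u-v)^2/2$ for $u,v\ge1$, testing (\ref{EI}) on $1+\varepsilon g$ with $g\ge0$ shows that $\tau\le2C_1$. We assume from now on that $0<\tau<\infty$.

\begin{definition} The \emph{entropic capacity} of $E\subseteq X$ is
\[
\Capa(E)=\inf\{\D(g)+\pi(g)/\tau:g\in\F_1,\ g\ge1\mbox{ on }E\}.
\]
Let $A_c=\sup\{\varphi(\pi(E))/\Capa(E):\pi(E)>0\}$.
\end{definition}

The usual truncations cannot be used here, since $\beta(u,v)\to\infty$ as $v\to0$. We use powers instead, with an exponent that depends on the level.

\begin{lemma}\label{trunc} Let $\alpha,\gamma\ge0$ and suppose that $\varphi(\pi\{g\ge1\})\le\alpha\D(g)+\gamma\pi(g)$ for all $g\in\F_1$. Then $C_1\le6\alpha+(10\gamma+5)\tau$.
\end{lemma}
\begin{proof} Fix $f\in\F_1$. By homogeneity we may suppose $\pi(f)=1$. Let $V=\pi((\sqrt f-1)^2)$ and $m(t)=\pi\{f\ge t\}$. Since $\pi(\sqrt f)\le1$ and $\beta(u,v)\ge(\sqrt u-\sqrt v)^2$,
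\begin{equation}\label{V}
V=2(1-\pi(\sqrt f))\le2\Var\sqrt f\le\tau\D(f).
\end{equation}
From $\log u\le2(\sqrt u-1)$ we get $\beta(u,1)\le(2\sqrt u+1)(\sqrt u-1)^2$, which is at most $5(\sqrt u-1)^2$ when $u\le4$. For $u>4$, $\beta(u,1)=\beta(4,1)+\int_4^u\log t\,dt$. Hence
\begin{equation}\label{split}
\Ent f\le5V+\int_4^\infty m(t)\log t\,dt.
\end{equation}

Let $\delta=\pi(f\chi_{\{f\ge4\}})$ and note that $\delta\le\min(1,4V)$. If $\delta=0$ the integral in (\ref{split}) vanishes and there is nothing more to prove. Otherwise, let $\eta=\log(1/\delta)$ and, for $t\ge4$, set
\[
\kappa(t)=2+\frac{2\eta}{\log t}\quad\mbox{and}\quad g_t(u)=\min(1,u/t)^{\kappa(t)}.
\]
Since $m(t)\le\delta/t$, we have $\frac12\kappa(t)m(t)\log t=m(t)\log(t/\delta)\le\varphi(m(t))$. The hypothesis, applied to $g_t\circ f$, and the bound $\kappa(t)\ge2$ give
\begin{equation}\label{each}
m(t)\log t\le\frac{2\alpha}{\kappa(t)}\D(g_t\circ f)+\gamma\pi(g_t\circ f).
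\end{equation}

We integrate the second term first. If $u\le2$, then $u/t\le t^{-1/2}$, so $g_t(u)\le4\delta/t^2$ and $\int_4^\infty g_t(u)\,dt\le\delta$. If $u>2$, then $\int_4^\infty g_t(u)\,dt\le\int_4^\infty\min(1,u/t)^2\,dt$. The last integral is $u^2/4$ for $2<u\le4$ and $2u-4$ for $u\ge4$, and in both cases it is at most $6(\sqrt u-1)^2$. Therefore
\begin{equation}\label{mass}
\int_4^\infty\pi(g_t\circ f)\,dt\le\delta+6V\le10V.
\end{equation}

For the first term, write $\beta(u,v)=\int_v^u\log(s/v)\,ds$. The function $g_t$ is non-decreasing and $|\log(g_t(s)/g_t(v))|\le\kappa(t)|\log(s/v)|$. So, whichever of $u$ and $v$ is larger,
\begin{equation}\label{two}
\beta(g_t(u),g_t(v))=\int_v^ug_t'(s)\log\frac{g_t(s)}{g_t(v)}\,ds\le\kappa(t)\int_v^ug_t'(s)\log\frac sv\,ds.
\end{equation}
Here $g_t'(s)=\kappa(t)t^{-1}(s/t)^{\kappa(t)-1}$ for $s<t$ and $g_t'(s)=0$ for $s>t$. Fix $s$, let $y_0=\log\max(s,4)$ and substitute $y=\log t$. Since $y_0>1$, we have $e^{-(y-y_0)}\le y_0/y$ for $y\ge y_0$. Thus
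\begin{align*}
\int_4^\infty g_t'(s)\,dt&\le\int_{y_0}^\infty\Big(2+\frac{2\eta}y\Big)e^{-(y-y_0)}e^{-2\eta(1-y_0/y)}\,dy\\
&\le2+\int_{y_0}^\infty\frac{2\eta y_0}{y^2}e^{-2\eta(1-y_0/y)}\,dy\le3.
\end{align*}
With (\ref{two}) and Tonelli's theorem this shows that
\[
\int_4^\infty\kappa(t)^{-1}\D(g_t\circ f)\,dt\le3\D(f).
\]
Combining it with (\ref{split}), (\ref{each}) and (\ref{mass}), we get $\Ent f\le6\alpha\D(f)+(10\gamma+5)V$. Now apply (\ref{V}).
\end{proof}

\begin{theorem}\label{cap} $\frac13A_c\le C_1\le21A_c$.
\end{theorem}
\begin{proof} Suppose $C_1<\infty$. If $g\in\F_1$ and $g\ge1$ on $E$, then (\ref{level}) and $\tau\le2C_1$ give
\[
\varphi(\pi(E))\le C_1\D(g)+\tfrac75\pi(g)\le3C_1\big(\D(g)+\pi(g)/\tau\big).
\]
This proves the first inequality. Taking $E=X$ and $g=1$ shows that $\tau\le A_c$. So if $A_c<\infty$, Lemma \ref{trunc} with $\alpha=A_c$ and $\gamma=A_c/\tau$ proves the second.
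\end{proof}

Rothaus \cite{Rothaus} showed that a Poincar\'e inequality removes the defect from a defective logarithmic Sobolev inequality. The same holds for the entropy inequality.

\begin{corollary} Let $K_1,K_2\ge0$. If $\Ent f\le K_1\D(f)+K_2\pi(f)$ for all $f\in\F_1$, then $C_1\le6K_1+(10K_2+19)\tau$.
\end{corollary}
\begin{proof} By (\ref{level}), Lemma \ref{trunc} applies with $\alpha=K_1$ and $\gamma=K_2+\frac75$.
\end{proof}

Theorem \ref{cap} concerns scalar functions only. Our argument for matrices relies on the one-dimensional structure, and we do not know whether $C_\infty$ is bounded by an absolute multiple of $C_1$ for every reversible chain.

\begin{thebibliography}{99}

\bibitem{BR} F. Barthe and C. Roberto, \emph{Sobolev inequalities for probability measures on the real line}, Studia Math. \textbf{159} (2003), 481--497.

\bibitem{BG} S. G. Bobkov and F. G\"otze, \emph{Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{163} (1999), 1--28.

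\bibitem{BT} S. G. Bobkov and P. Tetali, \emph{Modified logarithmic Sobolev inequalities in discrete settings}, J. Theoret. Probab. \textbf{19} (2006), 289--336.

\bibitem{CDP} P. Caputo, P. Dai Pra and G. Posta, \emph{Convex entropy decay via the Bochner--Bakry--Emery approach}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 734--753.

\bibitem{CMS} P. Caputo, F. M\"unch and J. Salez, \emph{Entropy and curvature: beyond the Peres--Tetali conjecture}, Trans. Amer. Math. Soc. \textbf{378} (2025).

\bibitem{CP} P. Caputo and G. Posta, \emph{Entropy dissipation estimates in a zero-range dynamics}, Probab. Theory Related Fields \textbf{139} (2007), 65--87.

\bibitem{Chen} M.-F. Chen, \emph{Eigenvalues, inequalities, and ergodic theory}, Springer, London, 2005.

\bibitem{DPP} P. Dai Pra, A. M. Paganoni and G. Posta, \emph{Entropy inequalities for unbounded spin systems}, Ann. Probab. \textbf{30} (2002), 1959--1976.

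\bibitem{Frenkel} P. E. Frenkel, \emph{Integral formula for quantum relative entropy implies data processing inequality}, Quantum \textbf{7} (2023), 1102.

\bibitem{GJL} L. Gao, M. Junge and N. LaRacuente, \emph{Fisher information and logarithmic Sobolev inequality for matrix-valued functions}, Ann. Henri Poincar\'e \textbf{21} (2020), 3409--3478.

\bibitem{GJLL} L. Gao, M. Junge, N. LaRacuente and H. Li, \emph{Complete positivity order and relative entropy decay}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{GR} L. Gao and C. Rouz\'e, \emph{Complete entropic inequalities for quantum Markov chains}, Arch. Ration. Mech. Anal. \textbf{245} (2022), 183--238.

\bibitem{HRF} C. Hirche, C. Rouz\'e and D. Stilck Fran\c ca, \emph{Quantum differential privacy: an information theory perspective}, IEEE Trans. Inform. Theory \textbf{69} (2023).

\bibitem{HT} C. Hirche and M. Tomamichel, \emph{Quantum R\'enyi and $f$-divergences from integral representations}, Comm. Math. Phys. \textbf{405} (2024).

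\bibitem{Mazya} V. G. Maz'ya, \emph{Sobolev spaces}, Springer, Berlin, 1985.

\bibitem{Miclo} L. Miclo, \emph{An example of application of discrete Hardy's inequalities}, Markov Process. Related Fields \textbf{5} (1999), 319--330.

\bibitem{Muck} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{Munch} F. M\"unch, \emph{Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality}, preprint, 2023.

\bibitem{Pol} B. Polaczyk, \emph{$p$-log-Sobolev inequalities on $\mathbb N$}, preprint, 2023.

\bibitem{Rothaus} O. S. Rothaus, \emph{Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{64} (1985), 296--313.

\bibitem{STY} J. Salez, K. Tikhomirov and P. Youssef, \emph{Upgrading MLSI to LSI for reversible Markov chains}, J. Funct. Anal. \textbf{285} (2023).

\bibitem{S} G. Sinnamon, \emph{Hardy inequalities in normal form}, Trans. Amer. Math. Soc. \textbf{375} (2022), 961--995.

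\bibitem{Wu} L. Wu, \emph{A new modified logarithmic Sobolev inequality for Poisson point processes and several applications}, Probab. Theory Related Fields \textbf{118} (2000), 427--438.

\end{thebibliography}

\end{document}
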